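\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{condL}{Condition L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\TV}{\mathrm{TV}}

\title{A necessary and sufficient condition for asymptotic equivalence\\
of functional linear regression and white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meister (2011) showed that functional linear regression is asymptotically
equivalent to a white noise inverse problem if the design has light tails, its
covariance eigenvalues decay like $k^{-\alpha}$ with $\alpha\ge2$, and the slope
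function has smoothness $\beta>(\alpha+1)/2$. We give a necessary and sufficient
condition for this equivalence, valid for every design with a finite second
moment and every ellipsoid of slope functions. It follows that, under Meister's
design assumptions, equivalence holds for all $\beta>0$ and can fail for
$\beta=0$. If the design has only $p$ moments, the sharp condition is
$\beta(p-2)\ge\alpha$. For Gaussian designs, equivalence holds if and only if
$\beta>(1-\alpha)/2$, and we find the exact order of the Le Cam distance.
\end{abstract}

\section{Introduction}\label{S1}

In functional linear regression (FLR), the data are i.i.d.\ pairs $(X_i,Y_i)$ with
\begin{equation}\label{flr}
Y_i=\langle X_i,\theta\rangle+\varepsilon_i,\qquad i=1,\ldots,n .
\end{equation}
The $X_i$ are copies of a random element $X$ of $H=L_2([0,1])$, whose norm we
write as $\|\cdot\|_2$. The errors are $N(0,\sigma^2)$-distributed and
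independent of the design, and the slope $\theta$ ranges over a set
$\Theta\subseteq H$. We take $\sigma>0$ and the law of $X$ as known. Our only
standing assumption on the design is $E\|X\|_2^2<\infty$. The operator
$\Gamma f=E\langle X,f\rangle X$ then has finite trace; we call it the covariance
operator whether or not $X$ is centered. Its positive eigenvalues are
$\lambda_1\ge\lambda_2\ge\cdots$, with orthonormal eigenfunctions $\varphi_k$.
We compare \eqref{flr} with the observation of
\begin{equation}\label{wn}
dY(t)=[\Gamma^{1/2}\theta](t)\,dt+n^{-1/2}\sigma\,dW(t),\qquad t\in[0,1],
\end{equation}
where $W$ is a standard Wiener process. The two experiments are denoted by
$\fE_n$ and $\fF_n$, and their Le Cam distance by $\Delta_n$. The parameter sets
of main interest are the Sobolev-type ellipsoids
\begin{equation}\label{sob}
\Theta_\beta=\Big\{\theta\in H:\ \sum_k k^{2\beta}\langle\theta,\varphi_k\rangle^2\le R^2\Big\},
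\qquad \beta\in\R,\ R>0 .
\end{equation}

White noise approximations in Le Cam's sense go back to Brown and Low
\cite{BL} for regression and to Nussbaum \cite{Nu} for density estimation. Both
need smoothness above $1/2$, as Brown and Zhang \cite{BZ} showed. Random designs
are treated in \cite{BCLZ} on the interval, in \cite{Re} in several dimensions
and in \cite{Kr} on the sphere. For density estimation, the order of the Le Cam
distance is studied in \cite{RS}.

The closest work is that of Meister \cite{Me}, whose Theorem~4.1 gives
$\Delta_n\to0$ under the following assumptions. The design is centered, has
continuous paths and charges no finite-dimensional subspace; the tails of
$\|X\|_2$ are bounded by $C\exp(-cx^{c'})$; $\lambda_k\asymp k^{-\alpha}$ with
$\alpha\ge2$; and $\Theta\subseteq\Theta_\beta$ with $\beta>(\alpha+1)/2$.
(The weights in \cite{Me} are $1+k^{2\beta}$, which makes no difference for
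$\beta\ge0$ since $R$ is arbitrary.) Whether smaller $\beta$ are possible is left
open there. Jirak, Meister and Rohde \cite{JMR} recently carried the method over
to additive regression. We know of no result for FLR with
$\beta\le(\alpha+1)/2$.

We determine exactly when $\Delta_n\to0$, for an arbitrary design and an
arbitrary ellipsoid $\Theta$. The criterion (Theorem~\ref{T:main}) is a weak law
of large numbers for the empirical covariance operator on the finite-dimensional
submodels that fit into $\Theta$ at noise level $n^{-1/2}$. It can also be
written as an explicit condition of Lindeberg type. For
$\lambda_k\asymp k^{-\alpha}$ with any $\alpha>1$ and for $\Theta=\Theta_\beta$, it has the
following consequences.
\begin{itemize}
\item If $\|X\|_2$ has all moments, as it does in \cite{Me}, equivalence holds
for every $\beta>0$. At $\beta=0$ it fails for a design that meets all the
assumptions of \cite{Me} when $\alpha\ge2$.
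\item If $E\|X\|_2^p<\infty$ for some $p\ge2$, equivalence holds for $\beta>0$ with
$\beta(p-2)\ge\alpha$, and can fail for every other $\beta$.
\item For $\beta\le(1-\alpha)/2$, equivalence fails for every design. For all
larger $\beta$ and centered Gaussian designs,
$\Delta_n\asymp n^{-(2\beta+\alpha-1)/(4\beta+2\alpha+2)}$.
\end{itemize}

From \cite{Nu,Me} we take the device of splitting the sample and recentering
each half at an estimator computed from the other. We depart from \cite{Me} by
fixing a prior first. Both the estimator and the factorization of the empirical
covariance operator can then be adapted to that prior. Section~\ref{S2} lists the
facts about experiments that we need. Section~\ref{S3} introduces the criterion
and proves three matrix inequalities. Sufficiency is shown in Section~\ref{S4}
and necessity in Section~\ref{S5}. The consequences above are derived in
Section~\ref{S6}, and Section~\ref{S7} discusses the scope of the results.

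\section{Asymptotic equivalence}\label{S2}

For experiments $\fE=(P_\theta)_{\theta\in\Theta}$ and
$\fF=(Q_\theta)_{\theta\in\Theta}$, the deficiency of $\fE$ with respect to $\fF$ is
\[
\inf_{\mathsf K}\sup_{\theta\in\Theta}\|\mathsf KP_\theta-Q_\theta\|_{\TV},
\qquad \|P-Q\|_{\TV}=\sup_A|P(A)-Q(A)| .
\]
All our experiments are dominated and have Polish sample spaces, so the infimum
may be taken over Markov kernels. The Le Cam distance $\Delta(\fE,\fF)$ is the
larger of the two deficiencies. Dividing the responses and the parameter set by
$\sigma$, we assume from now on that $\sigma=1$.

We write $|x|$ for the Euclidean norm of a vector and $\|M\|$ for the Frobenius
norm of a matrix. For symmetric matrices, $\langle M,M'\rangle=\tr MM'$, the
symbol $\preceq$ is the semidefinite order, $M=M_+-M_-$ is the decomposition into
positive and negative parts, and $|M|=M_++M_-$. The letters $c,C$ denote positive
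constants that do not depend on $n$. The following known facts will be used.

\begin{itemize}
\item[(i)] For a finitely supported prior $\pi$ on $\Theta$, define $\Delta_\pi$
like $\Delta$, with $\sup_\theta$ replaced by the integral with respect to $\pi$.
It satisfies the triangle inequality. By Le Cam's randomization theorem
(\cite[Chapter~2]{LC}, \cite[Chapter~6]{To}), a deficiency is the supremum of the
differences of Bayes risks, over finitely supported priors $\pi$ and finite
decision problems with losses in $[0,1]$. Such a difference is at most
$\Delta_\pi$. Hence $\Delta=\sup_\pi\Delta_\pi$.

\item[(ii)] Suppose one observes $(\mathbf X,Au+\xi)$, where $u\in\R^r$ is the
parameter, the law of $\mathbf X$ is free of $u$, $A=A(\mathbf X)$ is a matrix,
and $\xi$ is standard normal and independent of $\mathbf X$. Then $\mathbf X$ and
$s=A^T(Au+\xi)$ are sufficient, and $s\sim N(A^TAu,A^TA)$ given $\mathbf X$. So,
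up to equivalence, the experiment depends on $A$ only through the information
matrix $A^TA$ (compare \cite{HT}). The same reduction applies to \eqref{wn} when
$\theta=\sum_ju_jh_j$, with information matrix
$n(\langle\Gamma h_j,h_k\rangle)_{j,k}$. Also by sufficiency, $\fF_n$ is
equivalent to the product experiment $\fF_m\otimes\fF_{n-m}$.

\item[(iii)] We have $\|N(a,I)-N(b,I)\|_{\TV}\le|a-b|/\sqrt{2\pi}$. For
$M\succeq0$, Theorem~1.1 of \cite{DMR} gives
\[
\|N(0,(I+M)^{-1})-N(0,I)\|_{\TV}\ge\tfrac1{100}\min\{1,\|M\|\} .
\]

\item[(iv)] A centered normal law gives a symmetric convex set at least as much
mass as any translate of that set (Anderson \cite{An}).
\end{itemize}

\section{Empirical covariance operator}\label{S3}

An \emph{ellipsoid} is a set $\Theta=\{\theta\in H_0:\|\theta\|_\Theta\le1\}$,
where $H_0$ is a linear subspace of $H$ and $\|\cdot\|_\Theta$ is a seminorm
induced by a positive semidefinite bilinear form on $H_0$. It need not be bounded
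or aligned with the $\varphi_k$. Throughout Sections~\ref{S3}--\ref{S5}, $\Theta$
is an ellipsoid.

Given a finite tuple $\mathbf h=(h_1,\ldots,h_r)$ in $H_0$, we put
\[
V=(\langle X,h_j\rangle)_{j\le r},\qquad q=|V|^2,\qquad B=nE\,VV^T,\qquad
F=\sum_{i=1}^nV_iV_i^T-B,
\]
where $V_i$ is formed from $X_i$. With the empirical covariance operator
$\hat\Gamma f=n^{-1}\sum_i\langle X_i,f\rangle X_i$, the entries of $B$ and $F$ are
$n\langle\Gamma h_j,h_k\rangle$ and $n\langle(\hat\Gamma-\Gamma)h_j,h_k\rangle$.
We call $\mathbf h$ \emph{$n$-admissible} if
\[
\sum_{j=1}^r\|h_j\|_\Theta^2\le1\qquad\text{and}\qquad B\preceq I .
\]
The first requirement says that $\sum_ju_jh_j$, with standard normal $u_j$, is of
a size that fits into $\Theta$. The second says that this perturbation nowhere
exceeds the noise level in \eqref{wn}. Let
\[
\Lambda_t=nE\,VV^T1_{\{q>t\}},\qquad
\ell_n(\mathbf h)=\big(nE\min\{q^2,1\}\big)^{1/2}+\|\Lambda_1\| .
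\]
We write $L_n$ for the supremum of $\ell_n(\mathbf h)$ over all $n$-admissible
tuples of any length, and $\bar L_n=\sup_{N\ge n}L_N$.

\begin{condL}
$L_n\to0$ as $n\to\infty$.
\end{condL}

Three elementary bounds hold for $n$-admissible tuples. Truncation at $q=1$ gives
\begin{equation}\label{lln}
E\min\{1,\|F\|\}\le nP[q>1]+\big(nE\,q^21_{\{q\le1\}}\big)^{1/2}+\|\Lambda_1\|
\le\ell_n^2+\ell_n .
\end{equation}
Since $0\preceq\Lambda_1\preceq I$, we have
$\|\Lambda_1\|^2\le\tr\Lambda_1=nE\,q1_{\{q>1\}}$, so that
\begin{equation}\label{simple}
\ell_n^2\le4nE\min\{q,q^2\} .
\end{equation}
Finally, $\langle B,B-\Lambda_1\rangle\le\tr(B-\Lambda_1)=nE\,q1_{\{q\le1\}}\le\sqrt n\,\ell_n$,
and therefore
\begin{equation}\label{dim}
\|B\|^2\le(\sqrt n+\|B\|)\,\ell_n .
\end{equation}

Our first inequality concerns the factorization of a matrix $T\succeq0$ near
$A=\diag(a_1,\ldots,a_r)$, where all $a_j>0$. The matrix
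$S=A^{-1/2}(A^{1/2}TA^{1/2})^{1/2}A^{-1/2}\succeq0$ satisfies $SAS=T$. With
$K=S-I$ we have $T-A=KA+AK+KAK$, and $KSK\succeq0$ yields
\[
\langle K,T-A\rangle=\tr AK^2+\tr AKSK\ge\tr AK^2
=\tfrac12\sum_{j,k}(a_j+a_k)K_{jk}^2 .
\]
By the Cauchy--Schwarz inequality, the left-hand side is at most
\[
(\tr AK^2)^{1/2}\Big(2\sum_{j,k}\frac{(T-A)_{jk}^2}{a_j+a_k}\Big)^{1/2}.
\]
As $\tr AK^2=\|A^{1/2}K\|^2$, we obtain the following lemma.

\begin{lemma}\label{L:bures}
The matrix $S$ is a continuous function of $T$, it satisfies
$(A^{1/2}S)^T(A^{1/2}S)=T$, and
\[
\|A^{1/2}(S-I)\|^2\le2\sum_{j,k}\frac{(T-A)_{jk}^2}{a_j+a_k}.
\]
\end{lemma}

The left-hand side is the squared Bures--Wasserstein distance of $T$ and $A$; see
\cite{BJL}. Bounds of this type are known, for instance from
\cite[Section~6.9.9]{Kw}.

Next we bound the sum in Lemma~\ref{L:bures} for empirical matrices. The idea is
that the directions with small eigenvalues form an admissible tuple for a
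\emph{larger} sample size. Let $(g_1,\ldots,g_r)$ be $n$-admissible with
$B=\diag(b_1,\ldots,b_r)$ and all $b_j>0$, and let $n/3\le m\le n$. Put
\begin{equation}\label{Dm}
\zeta=\sqrt n\,B^{-1/2}V,\qquad
\hat\Sigma_m=\frac1m\sum_{i=1}^m\zeta_i\zeta_i^T,\qquad
D_m^2=\sum_{j,k}\min\{b_j,b_k\}(\hat\Sigma_m-I)_{jk}^2 .
\end{equation}
For integers $l\ge0$, define
\[
J_l=\{j:b_j>2^{-l-1}\},\qquad c_l=\sum_{j\in J_l}\|g_j\|_\Theta^2/b_j,\qquad
N_l=\lceil n(c_l+2^{l/2})\rceil .
\]
A superscript $(l)$ denotes restriction to the indices in $J_l$; empty $J_l$ are
ignored. Since $b_j\le1$ and $\sum_{l:j\in J_l}2^{-l}\le4b_j$, we have
\begin{equation}\label{layers}
D_m^2\le\sum_l2^{-l}\|\hat\Sigma_m^{(l)}-I\|^2,\qquad\sum_l2^{-l}c_l\le4 .
\end{equation}
The functions $\{n/(N_lb_j)\}^{1/2}g_j$, $j\in J_l$, form an $N_l$-admissible
tuple, and its vector $V$ is $\zeta^{(l)}/\sqrt{N_l}$. Because $N_l\ge n$,
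\begin{gather*}
P[|\zeta^{(l)}|^2>N_l]\le\bar L_n^2/N_l,\qquad
E|\zeta^{(l)}|^41_{\{|\zeta^{(l)}|^2\le N_l\}}\le N_l\bar L_n^2,\\
\big\|E\zeta^{(l)}\zeta^{(l)T}1_{\{|\zeta^{(l)}|^2>N_l\}}\big\|\le\bar L_n .
\end{gather*}
Let $\mathcal B$ be the event that $|\zeta_i^{(l)}|^2\le N_l$ for all $i\le m$ and
all $l$. The first bound gives
$P[\mathcal B^c]\le\bar L_n^2\sum_l2^{-l/2}\le4\bar L_n^2$. On $\mathcal B$, the matrix
$\hat\Sigma_m^{(l)}$ agrees with the average of the truncated summands. The second and
third bounds control the variance and the bias of that average. So, by
\eqref{layers},
\[
ED_m^21_{\mathcal B}\le\bar L_n^2\sum_l2^{-l}(N_l/m+1)
\le\bar L_n^2\sum_l2^{-l}(3c_l+3\cdot2^{l/2}+4)\le36\bar L_n^2 .
\]
Thus $E\min\{1,D_m\}\le4\bar L_n^2+6\bar L_n$. As the left-hand side is also at most
$1$, we have shown the following.

\begin{lemma}\label{L:multi}
The random variable $D_m$ in \eqref{Dm} satisfies $E\min\{1,D_m\}\le10\bar L_n$.
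\end{lemma}

For the lower bounds we need to know that an empirical covariance matrix cannot
fluctuate mainly downward. Let $U,U_1,\ldots,U_n$ be i.i.d.\ random vectors with
$E|U|^4<\infty$. Write $Q=UU^T$, $\bar Q=EQ$, $Z=Q-\bar Q$, and
\begin{equation}\label{vw}
\Xi=\sum_{i=1}^nZ_i,\qquad v=nE|U|^4,\qquad w=n\|\bar Q\|^2 .
\end{equation}
Then $E\|\Xi\|^2=v-w$. The odd function $\Phi(M)=\|M_+\|^2-\|M_-\|^2$ on symmetric
matrices has gradient $2|M|$. The map $M\mapsto|M|$ is $1$-Lipschitz in the
Frobenius norm, as one sees by expanding in the eigenbases of the two matrices.

We claim that $t\mapsto\langle|M+tQ|,Q\rangle$ is convex for every symmetric $M$.
This is a rank-one instance of a general property of trace functions due to
Hein\"avaara \cite{He}, and it can be checked directly. For a polynomial $g$,
\[
\frac{d^2}{dt^2}\,U^Tg(M+tUU^T)U=2\sum_{i,j,k}g[m_i,m_j,m_k]\,y_i^2y_j^2y_k^2 ,
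\]
where the $m_i$ are the eigenvalues of $M+tUU^T$, the $y_i$ are the coordinates
of $U$ in its eigenbasis, and the brackets denote divided differences. These are
nonnegative if $g$ is convex on an interval containing the $m_i$. The Bernstein
polynomials of $|x|$ on a compact interval are convex there and converge
uniformly, which proves the claim. In particular,
$\int_{-1}^1\langle|M+tQ|-|M|,Q\rangle\,dt\ge0$.

For deterministic $M$, the identity $EZ=0$ gives
\[
E\{\Phi(M+Z)-\Phi(M-Z)\}=2E\int_{-1}^1\langle|M+tZ|-|M|,Z\rangle\,dt .
\]
Replacing $Z$ by $Q$ changes the integrand by at most
$|t|\,\|\bar Q\|(\|Z\|+\|Q\|)$. So the expression is at least
$-4\|\bar Q\|(E\|Q\|^2)^{1/2}=-4\sqrt{vw}/n$. We pass from $-\Xi$ to $\Xi$ by
changing the sign of one summand at a time, and apply this bound conditionally on
the other summands. The result is $2E\Phi(\Xi)\ge-4\sqrt{vw}$, whence
\[
E\|\Xi_+\|^2=\tfrac12\{E\|\Xi\|^2+E\Phi(\Xi)\}\ge\tfrac12(v-w)-\sqrt{vw}.
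\]
This is at least $v/4$ if $w\le v/25$. Moreover, expanding the fourth power gives
$E\|\Xi\|^4\le3v^2+nE\|Z\|^4\le3v^2+16nE|U|^8$. The Paley--Zygmund inequality now
yields our third lemma.

\begin{lemma}\label{L:pos}
In the notation of \eqref{vw}, if $v>0$, $w\le v/25$ and $E|U|^8<\infty$, then
\[
P\big[\|\Xi_+\|^2\ge v/8\big]\ge\frac{v^2}{64\,(3v^2+16nE|U|^8)} .
\]
\end{lemma}

\section{Asymptotic approximation}\label{S4}

We now bound $\Delta_n$ for $n\ge2$. By Section~\ref{S2}(i), it is enough to bound
$\Delta_\pi(\fE_n,\fF_n)$ uniformly over finitely supported priors $\pi$, and all
constructions may depend on $\pi$.

Choose a basis $h_1,\ldots,h_r$ of the span of the support of $\pi$ in which the
coordinate vector of $\theta$ has second moment matrix $I$ under $\pi$. After a
rotation, $n\langle\Gamma h_j,h_k\rangle=b_j^0\delta_{jk}$. Note that
$\sum_j\|h_j\|_\Theta^2=E\|\theta\|_\Theta^2\le1$. Put
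$g_j=(1+b_j^0)^{-1/2}h_j$ and write $\theta=\sum_ju_jg_j$. The coordinates with
$b_j^0=0$ affect neither experiment, so we delete them; if none remain, there is
nothing to prove. The tuple $(g_j)$ is then $n$-admissible, and
\begin{equation}\label{prior}
B=\diag(b_j),\qquad b_j=\frac{b_j^0}{1+b_j^0}\in(0,1),\qquad E\,uu^T=(I-B)^{-1}.
\end{equation}
For $n/3\le m\le n$, the information matrices of $\fE_m$ and $\fF_m$ are
$T_m=\sum_{i\le m}V_iV_i^T$ and $B_m=(m/n)B$. Since
$T_m-B_m=B_m^{1/2}(\hat\Sigma_m-I)B_m^{1/2}$ and $B_m\preceq B\preceq I$, we have
\begin{equation}\label{twoD}
\|T_m-B_m\|\le D_m,\qquad\|B_m^{1/2}(S_m-I)\|\le\sqrt2\,D_m ,
\end{equation}
where $S_m$ is the matrix of Lemma~\ref{L:bures} for $T=T_m$ and $A=B_m$.

We first construct pilot estimators. In $\fE_m$, let $s$ be the statistic of
Section~\ref{S2}(ii), so that $s=T_mu+T_m^{1/2}\xi$ in distribution, and put
$\hat u=(I-B+T_m)^{-1}s$. Then
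\[
u-\hat u=(I-B+T_m)^{-1}\{(I-B)u-T_m^{1/2}\xi\}.
\]
By \eqref{prior}, the second moment matrix of $u-\hat u$ under the prior, given
the design, equals $(I-B+T_m)^{-1}$. Now $I-B+B_m\succeq I/3$. On the event
$\mathcal A=\{D_m\le1/6\}$, \eqref{twoD} therefore gives $I-B+T_m\succeq I/6$, and
\begin{equation}\label{pilot}
E\,(u-\hat u)(u-\hat u)^T1_{\mathcal A}\preceq6I .
\end{equation}
By Lemma~\ref{L:multi} and Markov's inequality, $P[\mathcal A^c]\le60\bar L_n$. In
$\fF_m$ we use the same estimator with $B_m$ in place of $T_m$. It satisfies
\eqref{pilot} with $\mathcal A$ the whole sample space.

Now let $\mathfrak P$ be any experiment that provides an estimator $\hat u$ and an
event $\mathcal A$ satisfying \eqref{pilot}. We compare $\mathfrak P\otimes\fE_m$
with $\mathfrak P\otimes\fF_m$. By Section~\ref{S2}(ii), their second factors may be
replaced by the observation of
\[
(\mathbf X,\ B_m^{1/2}S_mu+\xi)\qquad\text{and}\qquad(\mathbf X,\ B_m^{1/2}u+\xi),
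\]
respectively, where $\mathbf X=(X_1,\ldots,X_m)$ is ancillary in the second case.
In the first experiment we subtract $B_m^{1/2}(S_m-I)\hat u$ from the last
component. This is an invertible transformation of the data. Given $u$,
$\mathbf X$ and the data of $\mathfrak P$, the last components of the two
experiments are now normal with covariance $I$, and their means differ by
\[
B_m^{1/2}(S_m-I)(u-\hat u).
\]
The design $\mathbf X$ is independent of $(u,\hat u,1_{\mathcal A})$. By
\eqref{twoD} and \eqref{pilot}, the expected norm of this vector on $\mathcal A$,
given $\mathbf X$, is at most $\sqrt{12}\,D_m$. Section~\ref{S2}(iii) and
Lemma~\ref{L:multi} yield
\begin{equation}\label{swap}
\Delta_\pi(\mathfrak P\otimes\fE_m,\mathfrak P\otimes\fF_m)
\le P[\mathcal A^c]+E\min\{1,\sqrt2\,D_m\}\le P[\mathcal A^c]+15\bar L_n .
\end{equation}

Take $m=\lfloor n/2\rfloor$, so that both $m$ and $n-m$ lie in $[n/3,n]$. We apply
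\eqref{swap} to each step of the chain
\[
\fE_m\otimes\fE_{n-m},\qquad\fE_m\otimes\fF_{n-m},\qquad\fF_m\otimes\fF_{n-m},
\]
first with $\mathfrak P=\fE_m$ and then with $\mathfrak P=\fF_{n-m}$. The two steps cost
at most $75\bar L_n$ and $15\bar L_n$. The first experiment is $\fE_n$ and the last is
equivalent to $\fF_n$. Since $\pi$ was arbitrary, we have proved the following
bound.

\begin{theorem}\label{T:upper}
For every design with $E\|X\|_2^2<\infty$, every ellipsoid $\Theta$ and all $n\ge2$,
\[
\Delta_n\le90\sup_{N\ge n}L_N .
\]
The same bound holds if the parameter is restricted to a subset of $\Theta$.
\end{theorem}

\section{Necessity of Condition L}\label{S5}

We turn to the converse. Deficiencies between linear normal experiments with
fixed design matrices and unrestricted parameter were computed by Swensen
\cite{Sw}. Here the design is random and the parameter is restricted, and we
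compare posterior laws under a normal prior that nearly lives on $\Theta$.

Let $\mathbf h$ be $n$-admissible and $\kappa\ge2$. Put $\theta=\sum_ju_jh_j$ with
$u\sim N(0,(\kappa I-B)^{-1})$, and $\omega=P[\theta\notin\Theta]$. The variable
$\|\theta\|_\Theta^2$ is a nonnegative combination of independent $\chi_1^2$ variables, with
total weight at most $1/(\kappa-1)$. By convexity,
$E\exp\{(\kappa-1)\|\theta\|_\Theta^2/4\}\le\sqrt2$, so
\begin{equation}\label{omega}
\omega\le\sqrt2\,e^{-(\kappa-1)/4}.
\end{equation}
Fix any $\delta>\Delta_n+\omega$. In either direction, there is a Markov kernel that
simulates the data of one experiment from those of the other, such that the joint
law of $u$ and the simulated data is within $\delta$ of the true joint law in total
variation.

The posterior laws of $u$ are normal, with precision matrix $\kappa I$ in $\fF_n$ and
$\kappa I+F$ in $\fE_n$. After centering at the posterior mean and scaling by
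$\sqrt\kappa$, they become
\[
\gamma=N(0,I)\qquad\text{and}\qquad\mu=N(0,(I+F/\kappa)^{-1}).
\]
The measure $\mu$ depends on the design. Its covariance is at most $2I$, because
$F\succeq-I$. We consider sets $\mathcal C=\{x:x^TAx\le t\}$ with $A\succeq0$.

First let $\mathcal C$ depend measurably on the design, and let $\bar u$ be the
posterior mean in $\fE_n$. The variable
$1\{\sqrt\kappa(u-\bar u)\in\mathcal C\}-\gamma(\mathcal C)$ takes values in $[-1,1]$
and has mean $E\{\mu(\mathcal C)-\gamma(\mathcal C)\}$. If instead it is computed
from regression data simulated from $\fF_n$, its mean is at most $0$. This follows
from Section~\ref{S2}(iv), conditionally on the white noise and the simulated data.
Hence
\begin{equation}\label{one}
E\{\mu(\mathcal C)-\gamma(\mathcal C)\}\le2\delta .
\end{equation}
Now let $\mathcal C$ be deterministic, and let $\bar u$ be the posterior mean in
$\fF_n$. The event $\sqrt\kappa(u-\bar u)\in\mathcal C$ has probability
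$\gamma(\mathcal C)$. If $\bar u$ is computed from white noise data simulated from
$\fE_n$, the probability is at most $E\mu(\mathcal C)$, again by
Section~\ref{S2}(iv). So $\gamma(\mathcal C)-E\mu(\mathcal C)\le\delta$. Applying
\eqref{one} to the set that equals $\mathcal C$ when
$\mu(\mathcal C)>\gamma(\mathcal C)$ and $\R^r$ otherwise, we also get
$E\{\mu(\mathcal C)-\gamma(\mathcal C)\}_+\le2\delta$. Together these give
\begin{equation}\label{two}
E|\mu(\mathcal C)-\gamma(\mathcal C)|\le5\delta\qquad\text{for deterministic }\mathcal C .
\end{equation}

In \eqref{one} we choose $A=F_+/\kappa$ and $t=\log\det(I+A)$. Then $\mathcal C$ is the
set on which the density of $N(0,(I+A)^{-1})$ is at least that of $\gamma$. It
involves only the directions in which $F$ is positive, so $\mu$ and
$N(0,(I+A)^{-1})$ give it the same mass. Thus
$\mu(\mathcal C)-\gamma(\mathcal C)$ is the total variation distance in
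Section~\ref{S2}(iii), and
\begin{equation}\label{plus}
E\min\{1,\|F_+\|\}\le200\kappa\delta .
\end{equation}

To exploit \eqref{two}, fix $A\succeq0$ with $\|A\|\le1$, and put
$f(x)=x^TAx-\tr A$. Under $\gamma$, $f$ has mean $0$ and variance at most $2$. Under
$\mu$, it has variance at most $8$ and mean at least $-\langle A,F\rangle/\kappa$,
since $(1+s)^{-1}-1\ge-s$ for $s>-1$. Let $\phi$ be the projection of $\R$ onto
$[-\tau,\tau]$, which is nondecreasing and satisfies $|\phi(y)-y|\le y^2/(4\tau)$. Define
\[
\rho=\int\phi(f)\,d\mu-\int\phi(f)\,d\gamma
=\int_{-\tau}^\tau\{\gamma(f\le t)-\mu(f\le t)\}\,dt .
\]
By \eqref{two}, $E|\rho|\le10\tau\delta$. Put $a=\min\{1,\langle A,F\rangle_-/\kappa\}$.
If $a>0$, we can subtract a nonnegative constant from $f$ to make its $\mu$-mean
equal to $a$, and its second moment is then at most $9$. So
$\int\phi(f)\,d\mu\ge a-9/(4\tau)$, whereas $\int\phi(f)\,d\gamma\le2/(4\tau)$. In every
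case $a\le|\rho|+3/\tau$. The choice $\tau=\delta^{-1/2}$ gives
\begin{equation}\label{minus}
E\min\{1,\langle A,F\rangle_-\}\le13\kappa\sqrt\delta .
\end{equation}

Suppose now that $\Delta_n\to0$ along some sequence of sample sizes; all limits
below are taken along it. By \eqref{omega}, we can let $\kappa\to\infty$ so slowly
that $\kappa\sqrt\delta\to0$. As $\langle A,F\rangle\le\|F_+\|$, the bounds
\eqref{plus} and \eqref{minus} show that
\begin{equation}\label{weak}
\|F_+\|\to0\quad\text{and}\quad\langle A_n,F\rangle\to0\qquad\text{in probability},
\end{equation}
for every sequence of $n$-admissible tuples and all deterministic $A_n\succeq0$ with
$\|A_n\|\le1$. We deduce $L_n\to0$ from \eqref{weak} in four steps. In the first
three, we consider an arbitrary sequence of $n$-admissible tuples with
$\|B\|^2\le\sqrt n$.

\emph{Step 1: large observations.} If $|V_i|^2>2$ for some $i$, then
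$F\succeq V_iV_i^T-I$ has an eigenvalue above $1$. So \eqref{weak} forces
$nP[q>2]\to0$. Define $\Xi,v,w$ as in \eqref{vw} with $U=V1_{\{q\le2\}}$. With
probability tending to one, $F=\Xi-\Lambda_2$.

\emph{Step 2: bias.} Take $A_n=\Lambda_2/\|\Lambda_2\|$, or $A_n=0$ if $\Lambda_2=0$,
and put $G=\langle A_n,\Xi\rangle$. By \eqref{weak}, $G-\|\Lambda_2\|\to0$ in
probability. The variable $G$ is a sum of independent centered terms bounded by
$2$. Its variance $s^2$ therefore satisfies $EG^4\le3s^4+4s^2$. Fix $\epsilon>0$. If
$s^2\le\epsilon^2/2$, then $P[G\le\epsilon]\ge1/2$. Otherwise $EG^4\le C_\epsilon s^4$
with $C_\epsilon=3+8/\epsilon^2$. H\"older's inequality then gives
$EG_-=E|G|/2\ge s/(2\sqrt{C_\epsilon})$, and hence
$P[G<0]\ge(EG_-)^2/s^2\ge1/(4C_\epsilon)$. So $P[G\le\epsilon]$ is bounded away from
zero, which implies $\limsup\|\Lambda_2\|\le\epsilon$. Thus $\|\Lambda_2\|\to0$.

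\emph{Step 3: variance.} The function $M\mapsto\|M_+\|$ is the distance to the
negative semidefinite cone, so it is $1$-Lipschitz. By Steps 1 and 2,
$\|\Xi_+\|\to0$ in probability. We have $w\le\|B\|^2/n\le n^{-1/2}$ and
$nE|U|^8\le4v$. If $v$ stayed away from zero along a subsequence,
Lemma~\ref{L:pos} would give a contradiction. Hence $v\to0$, and
\[
\ell_n\le(v+nP[q>2])^{1/2}+\|\Lambda_2\|+v\to0 .
\]

\emph{Step 4: removing the restriction on $B$.} An $n$-admissible tuple with
$\|B\|^2>\sqrt n$ can be scaled down to one with $\|B\|^2=\sqrt n$. By \eqref{dim},
the scaled tuple has $\ell_n\ge1/2$. In view of Step 3, such tuples exist for only
finitely many $n$ in our sequence. So Step 3 covers all admissible tuples, and
$L_n\to0$.

Condition L implies $\Delta_n\to0$ by Theorem~\ref{T:upper}. It implies
$\|F\|\to0$ in probability by \eqref{lln}, and the latter implies \eqref{weak}. We
have thus arrived at our main result.

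\begin{theorem}\label{T:main}
Let $E\|X\|_2^2<\infty$ and let $\Theta$ be an ellipsoid. The following statements
are equivalent.
\begin{itemize}
\item[(a)] The experiments \eqref{flr} and \eqref{wn} are asymptotically
equivalent over $\Theta$.
\item[(b)] For every sequence of $n$-admissible tuples
$(h_{n,1},\ldots,h_{n,r_n})$,
\[
n^2\sum_{j,k}\langle(\hat\Gamma-\Gamma)h_{n,j},h_{n,k}\rangle^2\to0
\qquad\text{in probability}.
\]
\item[(c)] Condition L holds.
\end{itemize}
Moreover, $\liminf L_n>0$ implies $\liminf\Delta_n>0$.
\end{theorem}

\section{Sharp smoothness conditions and rates}\label{S6}

Condition L can be verified by splitting the design. Suppose that
\begin{equation}\label{split}
X=\Gamma^{1/2}X'+X'',\qquad
|\langle X'',h\rangle|\le\epsilon\|h\|_\Theta\quad\text{for all }h\in H_0,
\end{equation}
almost surely, and put $\psi=\|X'\|_2^2$. For an $n$-admissible tuple let
$\eta=\sum_j\langle X,h_j\rangle h_j$. Then $q=\langle X,\eta\rangle$ and
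$\|\Gamma^{1/2}\eta\|_2^2=V^TBV/n\le q/n$. Hence
$q\le(\psi q/n)^{1/2}+\epsilon\|\eta\|_\Theta$, which implies
\[
q\le\psi/n+2\epsilon\|\eta\|_\Theta .
\]
The Gram matrix $M$ of the tuple with respect to $\|\cdot\|_\Theta$ has trace at most
$1$, so $nE\|\eta\|_\Theta^2=\tr BM\le1$. The function $\chi(x)=\min\{x,x^2\}$
increases on $[0,\infty)$ and satisfies $\chi(x+y)\le4\chi(x)+4\chi(y)$. By
\eqref{simple}, we conclude that
\begin{equation}\label{K}
\bar L_n^2\le64\epsilon^2+16E\min\{\psi,\psi^2/n\},
\end{equation}
where we used that the right-hand side does not increase with $n$. By dominated
convergence, Condition L holds if for every $\epsilon>0$ there is a splitting
\eqref{split} with $E\psi<\infty$.

Let $\Pi_k$ be the projection onto the span of $\varphi_1,\ldots,\varphi_k$, and let
$\Pi$ be the projection onto the closed span of all $\varphi_j$. Then $\Pi X=X$
almost surely, and the support of $X$ lies in the range of $\Pi$. We always take
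\[
X''=X-\Pi_kX,\qquad\psi=\sum_{j\le k}\langle X,\varphi_j\rangle^2/\lambda_j .
\]
For deterministic $k$ this gives $E\psi=k$. (If $\Gamma$ has finite rank, $k$ is
capped at that rank.)

If $X$ has compact support, then $\|X-\Pi_kX\|_2\to0$ uniformly, so \eqref{split}
holds for any ball $\Theta$ and large $k$. If $X$ is bounded and $\Theta$ is any
compact set, choose $k_l$ with
$\sup_{\theta\in\Theta}\|(\Pi-\Pi_{k_l})\theta\|_2\le4^{-l}$ for $l\ge1$. Then $\Theta$
lies in the ellipsoid with squared seminorm
$\sum_l4^l\|(\Pi-\Pi_{k_l})h\|_2^2$. For that ellipsoid, \eqref{split} holds with
$k=k_l$ and $\epsilon=C2^{-l}$. This gives a result with no assumption on the
eigenvalues.

\begin{proposition}\label{P:compact}
We have $\Delta_n\to0$ if the support of $X$ is bounded and $\Theta$ is compact, and
also if the support of $X$ is compact and $\Theta$ is bounded.
\end{proposition}

From now on $\Theta=\Theta_\beta$ as in \eqref{sob}, and $\alpha>1$. Assume first that
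$\lambda_k\ge ck^{-\alpha}$ for all $k$ and that $\beta>0$. Then
$|\langle X-\Pi_kX,h\rangle|\le R(k+1)^{-\beta}\|X\|_2\|h\|_\Theta$. We let $k$ depend on
$X$, taking $k=\lfloor(R\|X\|_2/\epsilon)^{1/\beta}\rfloor$. Now \eqref{split} holds and
\[
\psi\le c^{-1}k^\alpha\|X\|_2^2\le c^{-1}(R/\epsilon)^{\alpha/\beta}\,\|X\|_2^{2+\alpha/\beta}.
\]
So a moment of order $2+\alpha/\beta$ is sufficient.

To see that this order cannot be lowered, fix $\beta\ge0$. Let $\varphi_1=1$ and
$\varphi_k(t)=\sqrt2\cos(\pi(k-1)t)$ for $k\ge2$, and put
$\mathcal D=\{2,4,8,\ldots\}$. Take independent random variables as follows: $U_k$,
$k\ge1$, uniform on $[-\sqrt3,\sqrt3]$; a symmetric sign $\varsigma$; and an index $J$
with $P[J=k]=k^{-\alpha-2\beta}/2$ for $k\in\mathcal D$ and $J=0$ otherwise. Define
\[
X=\sum_ks_kU_k\varphi_k+\varsigma J^\beta\varphi_J1_{\{J>0\}},\qquad
s_k^2=k^{-\alpha}\big(1-\tfrac121_{\{k\in\mathcal D\}}\big).
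\]
This design is centered, with eigenfunctions $\varphi_k$ and
$\lambda_k=k^{-\alpha}$. The series is bounded in $H$. Its increments are sub-Gaussian
with variance proxy at most $C\sum_kk^{-\alpha}\min\{1,k^2|s-t|^2\}\le C|s-t|^c$, so it
has continuous paths by Kolmogorov's criterion. For $h\ne0$, the law of
$\langle X,h\rangle$ has no atoms; hence $X$ charges no finite-dimensional subspace.
Furthermore, $E\|X\|_2^p<\infty$ whenever $\beta(p-2)<\alpha$, and $\|X\|_2$ is bounded
if $\beta=0$.

For given $n$, let $k$ be the smallest element of $\mathcal D$ with
$nR^2k^{-\alpha-2\beta}\le1$. The single function $Rk^{-\beta}\varphi_k$ is
$n$-admissible. For large $n$ we have $nP[J=k]\ge2^{-\alpha-2\beta-1}R^{-2}$, and
$q\ge R^2/4$ on the event $\{J=k\}$. Thus $\liminf L_n>0$.

There is also an obstruction common to all designs with $\lambda_k\ge ck^{-\alpha}$.
The tuple
\begin{equation}\label{tuple}
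h_j=(n\lambda_j)^{-1/2}\varphi_j,\qquad j=1,\ldots,d,
\end{equation}
has $B=I$ and $\|h_j\|_\Theta^2\le Cj^{2\beta+\alpha}/n$. If $2\beta+\alpha\le1$, it is
$n$-admissible for $d=\lfloor c\sqrt n\rfloor$ with $c$ small. Then \eqref{dim} gives
$L_n\ge d/(\sqrt n+\sqrt d)$, which stays away from zero. By Theorem~\ref{T:main}, these
three arguments prove the following theorem.

\begin{theorem}\label{T:sob}
Let $\alpha>1$, $R>0$ and $\Theta=\Theta_\beta$.
\begin{itemize}
\item[(a)] If $\lambda_k\ge ck^{-\alpha}$ for all $k$, $\beta>0$ and
$E\|X\|_2^{2+\alpha/\beta}<\infty$, then $\Delta_n\to0$.
\item[(b)] For every $\beta\ge0$ there is a design with $\lambda_k=k^{-\alpha}$ and
$\liminf\Delta_n>0$ such that $E\|X\|_2^p<\infty$ whenever $\beta(p-2)<\alpha$. It is
centered, has continuous paths and charges no finite-dimensional subspace. For
$\beta=0$ it is bounded in $H$.
\item[(c)] If $\lambda_k\ge ck^{-\alpha}$ for all $k$ and $\beta\le(1-\alpha)/2$, then
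$\liminf\Delta_n>0$, whatever the design.
\end{itemize}
\end{theorem}

The sets $\Theta_\beta$ grow as $\beta$ decreases, so the design for $\beta=0$ in part (b)
is also a counterexample for all $\beta<0$.

Finally we determine the order of $\Delta_n$. Let $\lambda_k\asymp k^{-\alpha}$ and
$2\beta+\alpha>1$. Put $d=\lfloor c_0n^{1/(2\beta+\alpha+1)}\rfloor$, with $c_0$ so small that
the functions in \eqref{tuple} satisfy $\|h_j\|_\Theta^2\le1/d$. We consider bounded
designs, and designs satisfying
\begin{equation}\label{hyper}
E\langle X,h\rangle^8\le C\,(E\langle X,h\rangle^2)^4\qquad\text{for all }h\in H .
\end{equation}
Centered Gaussian designs satisfy \eqref{hyper}. By Rosenthal's inequality, so do
designs whose standardized scores $\lambda_k^{-1/2}\langle X,\varphi_k\rangle$ are
independent and centered, with bounded eighth moments.

For any $n$-admissible tuple,
$\tr B=\sum_kn\lambda_k\sum_j\langle h_j,\varphi_k\rangle^2$. Each term of the outer sum is
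at most $1$, because the map $u\mapsto\sqrt n\,\Gamma^{1/2}\sum_ju_jh_j$ and its adjoint
are contractions. The terms with $k>d$ add up to at most
$nR^2\sup_{k>d}\lambda_kk^{-2\beta}\le Cd$. So $\tr B\le Cd$. Under \eqref{hyper},
Minkowski's inequality gives $Eq^2\le C(Eq)^2=C(\tr B/n)^2$. By \eqref{simple},
$L_n\le Cd/\sqrt n$. This bound is of the order of a negative power of $n$, so it
also holds for $\bar L_n$.

If instead $X$ is bounded and $\beta>0$, we use \eqref{K} with $k=d$. Then
$\epsilon=Cd^{-\beta}$, $\psi\le Cd^\alpha$ and $E\psi=d$. Therefore
$\bar L_n^2\le C(d^{-2\beta}+d^{\alpha+1}/n)\le Cd^{-2\beta}$.

For the lower bounds we use the tuple \eqref{tuple} and $\kappa=3$ in
Section~\ref{S5}. The prior is $u\sim N(0,I/2)$, and
$\|\theta\|_\Theta^2\le|u|^2/d$. Thus $\omega\le P[\chi_d^2>2d]\le e^{-cd}$. Let
$\zeta=(\lambda_j^{-1/2}\langle X,\varphi_j\rangle)_{j\le d}$. We apply Lemma~\ref{L:pos}
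with $U=V=\zeta/\sqrt n$, so that $\Xi=F$, $v=E|\zeta|^4/n\ge d^2/n$ and $w=d/n$. If
\begin{equation}\label{eight}
E|\zeta|^8\le Cn\,(E|\zeta|^4)^2,
\end{equation}
then $P[\|F_+\|^2\ge v/8]\ge c$ for large $n$, and \eqref{plus} yields
\[
\Delta_n\ge c\min\{1,\sqrt v\}-e^{-cd}.
\]
Under \eqref{hyper} we have $E|\zeta|^8\le Cd^4$, so \eqref{eight} holds and
$\Delta_n\ge cd/\sqrt n$ for large $n$. For the bounded design $X=\varsigma\varphi_J$ with
$P[J=k]$ proportional to $k^{-\alpha}$, $k\ge1$, we have
$E|\zeta|^4\asymp d^{\alpha+1}$ and $E|\zeta|^8\asymp d^{3\alpha+1}$. For $\beta>0$,
\eqref{eight} holds again and $v\asymp d^{-2\beta}$. Together with
Theorem~\ref{T:upper}, this establishes our last result.

\begin{theorem}\label{T:rate}
Let $\lambda_k\asymp k^{-\alpha}$ with $\alpha>1$, and let $\Theta=\Theta_\beta$.
\begin{itemize}
\item[(a)] Under \eqref{hyper}, and in particular for centered Gaussian designs,
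$\Delta_n\to0$ if and only if $\beta>(1-\alpha)/2$. In that case
\[
\Delta_n\asymp n^{-(2\beta+\alpha-1)/(4\beta+2\alpha+2)} .
\]
\item[(b)] If $\|X\|_2$ is bounded and $\beta>0$, then
$\Delta_n=O(n^{-\beta/(2\beta+\alpha+1)})$. For every $\alpha>1$ and $\beta>0$, this order
is attained by some bounded design.
\end{itemize}
\end{theorem}

\section{Discussion and conclusions}\label{S7}

Theorem~\ref{T:sob} answers the question raised in \cite[Section~6]{Me}. Over the
class of designs considered there, the exact condition is $\beta>0$. The
counterpart of the classical index $1/2$ concerns the drift $\Gamma^{1/2}\theta$, whose
smoothness is $\beta+\alpha/2$. Indeed, Theorem~\ref{T:rate}(a) states that, for
Gaussian designs, equivalence holds exactly when $\beta+\alpha/2>1/2$. Since $\alpha>1$,
this includes every ball of $L_2([0,1])$. In the range $(1-\alpha)/2<\beta\le0$, the
answer depends on more than the covariance operator, and Condition L decides it.

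Our general results use only that $H$ is a separable Hilbert space, with
\eqref{wn} read as a Gaussian shift on $H$. Take for $H$ the reproducing kernel
Hilbert space of a continuous kernel $\mathsf k$ on a compact metric space, and let
$X=\mathsf k(\cdot,x)$ at a random point $x$. Then \eqref{flr} is nonparametric
regression with random design, and $X$ has compact support. By
Proposition~\ref{P:compact}, it is asymptotically equivalent, over any ball of $H$,
to the white noise model in $L_2$ of the design measure. For Sobolev spaces on the
torus and the sphere with uniform design, this is known from \cite{Re,Kr}; here
the design measure is arbitrary.

Some limitations remain. As in Theorem~4.1 of \cite{Me}, the noise level and the
design distribution are fixed and known. The transformations in \cite{Me} are
explicit and are built without using $\sigma$. Our Markov kernels come from a minimax
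theorem, so they are not explicit, and they may depend on $\sigma$ and $\Theta$.
Finally, sufficiency of Condition L passes to all subsets of an ellipsoid, but we
have proved necessity only when $\Theta$ is itself an ellipsoid.

\end{document}
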